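# Every surface lowers the soliton threshold of the 2D square lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study localized states on a square lattice from which an arbitrary nonempty set of sites has been removed. For a single nonlinear impurity of exponent $\alpha\ge2$, we prove that the critical nonlinearity is strictly below its bulk value, whatever the shape of the surface and its distance from the impurity. For a straight edge we also obtain the exact number of bound states. We then treat the completely nonlinear Kerr lattice. The least power of a real soliton of the infinite lattice is shown to lie between $5.64$ and $5.757$. Every site of every truncated lattice carries an orbitally stable soliton of strictly smaller power.

---

A discrete soliton of a two-dimensional Kerr lattice needs a minimum power to exist [1,2]. It is natural to ask how a surface changes this threshold. In one dimension the surface raises it [3]. Molina [4] found the opposite for a single cubic impurity in the first few rows of a square lattice with an edge or a corner. He suggested that the same should happen when all sites are nonlinear.

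Edge and corner solitons have since been computed [5,6] and observed [7]. The closest work is that of Vicencio, Flach, Molina and Kivshar [8], who found lowered thresholds numerically on a $15\times15$ array. For the infinite lattice, Kevrekidis and Yang [9] compute a least power of $5.70125$ along the site-centered branch. They point out that the minimum along one branch need not be the threshold for all stationary states.

Rigorous work has concentrated on the threshold for ground states [2,10]. On metric grids with Kirchhoff conditions a boundary can lower that threshold [11]. On the lattice it cannot, because a state of a truncated lattice extends by zero with the same energy and power. To our knowledge, no proof of the effect seen in [4,8] has been given. Here we prove it for every surface and every depth.

Let $\Omega\subset\mathbb Z^2$ be connected, and place the origin at any site of $\Omega$. Amplitudes vanish outside $\Omega$. Let $A$ be the sum over nearest neighbors, so that the bulk band is $[-4,4]$. A *bound state* of an impurity at the origin is a solution of

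$$EC=AC+\chi|C(0)|^\alpha C(0)\,\delta_0\quad\text{on }\Omega,\qquad \|C\|=1,\quad E>4. \tag{1}$$

Here $\chi=4\gamma$ in the notation of [4]. Let $\chi_c(\Omega)$ be the infimum of the $\chi$ for which a bound state exists.

**Theorem 1.** *Let $\alpha\ge2$.*

*(i) If $\Omega\ne\mathbb Z^2$, then $\chi_c(\Omega)<\chi_c(\mathbb Z^2)$.*

*(ii) Let $\Omega$ be a half-plane bounded by a lattice row, with the impurity at any depth, or let $\Omega=\mathbb Z^2$. Up to a phase, there are exactly $0$, $1$ and $2$ bound states for $\chi<\chi_c$, $\chi=\chi_c$ and $\chi>\chi_c$, respectively.*

The Kerr lattice obeys $i\dot\phi+A\phi+|\phi|^2\phi=0$. A *soliton* is a state $\phi=e^{iEt}u$ with $u\in\ell^2(\Omega)$ real and nonzero, and

$$Eu=Au+u^3\quad\text{on }\Omega,\qquad E>4. \tag{2}$$

Its power is $P=\|u\|^2$. Let $P_b$ be the infimum of the powers of all solitons on $\mathbb Z^2$, with no restriction on symmetry, width or sign. Our main result is the following.

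**Theorem 2.** *(i) $5.64\le P_b\le5.757$.*

*(ii) Let $\Omega\neq\mathbb Z^2$, and let $L\ge1$ be the lattice distance from the origin to the nearest missing site. Then $\Omega$ carries a family of positive solitons, orbitally stable in $\ell^2$, which have more than half of their power at the origin and satisfy*

$$P<P_b-\tfrac12\,10^{-2L}.$$

*For $L=1$ they can be chosen with $P<5.632$.*

The only numerical input to the proofs is a short table of complete elliptic integrals, given in Appendix I.

## I. Localized states near an arbitrary surface

We write $|x|$ for the lattice distance to the origin and $e$ for any of the four sites with $|e|=1$. A subscript $\circ$ on a norm or scalar product means that the origin is omitted. "Symmetric" means invariant under quarter turns. We often use the maximum principle: if $E>4$, $f\in\ell^2$, $(E-A)f\ge0$ on a set, and $f\ge0$ on the sites bordering that set, then $f\ge0$ on the set.

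Let $G_\Omega=(E-A)^{-1}\delta_0$ be the Green function of $\Omega$. Put $\Lambda_\Omega=1/G_\Omega(0)$ and $h_\Omega=\Lambda_\Omega G_\Omega$. Then

$$\Lambda_\Omega=E-\sum_e h_\Omega(e),\qquad \Lambda_\Omega'=\|h_\Omega\|^2, \tag{3}$$

where the prime denotes $d/dE$. For $\Omega=\mathbb Z^2$ we drop the subscript and set $\psi=1/h(e)$ and $g_E=\psi h$.

Thus $g_E(e)=1$. For $|x|\ge2$, $g_E(x)$ is the sum of $E^{-k}$ over all walks from $x$, of any length $k$, that stop on first reaching a site $e$. In particular $g_E(x)$ is nonincreasing in $E$ for $x\ne0$. The equation at $e$ gives

$$\psi=E-\beta,\qquad \beta=g_E(2,0)+2g_E(1,1)=\frac5E+\frac{19}{E^3}+\cdots, \tag{4}$$

and all coefficients of this series are nonnegative. Hence $\psi$ is concave, while $\psi'>1$ is decreasing and convex. From (3),

$$\Lambda=E-4/\psi,\qquad \|g_E\|_\circ^2=4\psi'. \tag{5}$$

The tangent lines at $E=5$ (Appendix I) give, for all $E>4$,

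$$\psi(E)\le1.41E-3.289,\qquad \psi'(E)>\ell(E):=3.239-0.366E. \tag{6}$$

**Lemma 1.** *(a) Let $U\in\ell^2(\mathbb Z^2)$ be positive and symmetric, with $(E-A)U\ge U^3$ off the origin. Put $a=U(0)$, $y=U(e)$, $\mu=a^2$ and $w=y/a$. Then $U\ge yg_E$ off the origin, and*

$$\|U\|^2\ge\mu(1+4\psi'w^2),\qquad \frac1w+\mu w^2\le\psi. \tag{7}$$

*(b) Let $D\in\ell^2$ be nonnegative, with $(E-A)D\ge0$ for $|x|\ge2$, and put $d=\frac14\sum_eD(e)$. If $U$ is symmetric and $U\ge yg_E\ge0$ off the origin, then $\langle U,D\rangle_\circ\ge4yd\psi'$.*

*Proof.* The maximum principle on $|x|\ge2$ gives $U\ge yg_E$, and (5) gives the first inequality in (7). At $e$ we have $Ey\ge a+\beta y+y^3$, which is the second. For (b), replace $D$ by its average over quarter turns. This leaves the scalar product unchanged, and the average is at least $dg_E$ off the origin. ∎

We construct solitons by the classical method of monotone iteration [12], with the central amplitude held fixed. A *barrier* for $(a,E)$ is a nonnegative $U\in\ell^2(\mathbb Z^2)$ with $U(0)\ge a$ and $(E-A)U\ge U^3$ on $\Omega\setminus\{0\}$. Call a pair $a>0$, $E>4$ *admissible* if it has a barrier. Lowering $a$ or raising $E$ preserves admissibility.

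Start from $a\delta_0$ and iterate $v\mapsto(Av+v^3)/E$ on $\Omega\setminus\{0\}$, keeping $v(0)=a$. The iterates are polynomials in $a$ and $1/E$ whose coefficients are nonnegative and nondecreasing from one step to the next. They stay below every barrier.

The limit $v(a,E)$ is therefore positive on $\Omega$, lies below every barrier, and solves (2) off the origin. Being a convergent power series with nonnegative coefficients, it is an analytic $\ell^2$-valued function in the interior of the admissible set. It is a soliton exactly when

$$F(a,E):=a^2+\sigma(a,E)-E=0,\qquad \sigma:=\frac1a\sum_ev(e). \tag{8}$$

Every term of the series contains a factor $a$. So $\sigma$ is nondecreasing in $a$, and $\partial_aF>0$.

**Lemma 2.** *Suppose that for each $E\ge E_1$ there is an interior admissible pair $(\bar a(E),E)$ at which $F\ge0$ and $\sigma\le\sigma_0<4$. Then (8) defines an analytic branch of positive solitons for $E\ge E_1$, with $a^2\ge E-\sigma_0$. For every $\bar P>P(E_1)$, the branch contains an interval of orbitally stable solitons with $P<\bar P$.*

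*Proof.* For small $a$ we have $F<0$. So there is a unique root $a(E)\le\bar a(E)$, analytic by the implicit function theorem, and $a^2\ge E-\sigma_0$. Since $P(E)\to\infty$, there is an interval on which $P<\bar P$ and $dP/dE>0$.

We apply the theorem of Grillakis, Shatah and Strauss [13]. It gives orbital stability when $dP/dE>0$, provided that:

- $\mathcal L_-=E-A-v^2$ is nonnegative, with kernel spanned by $v$;
- $\mathcal L_+=E-A-3v^2$ has exactly one negative eigenvalue and no kernel;
- the rest of both spectra is positive and bounded away from zero.

The essential spectra lie in $[E-4,\infty)$. The condition on $\mathcal L_-$ follows from $v>0$ and the Perron–Frobenius theorem.

Let $\mathcal L$ be the restriction of $\mathcal L_+$ to $\Omega\setminus\{0\}$. There $z=\partial_av$ is positive and satisfies $\mathcal Lz=b$, where $b$ is the indicator of the sites $e$. Suppose $\mathcal L$ had a lowest eigenvalue $\lambda\le0$. It would have an eigenvector $\varphi\ge0$ that is positive on some component of $\Omega\setminus\{0\}$. Every component contains a site $e$, so $\lambda\langle z,\varphi\rangle=\langle b,\varphi\rangle>0$, a contradiction.

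Thus $\mathcal L_+$ is positive on a subspace of codimension one. Since $\langle v,\mathcal L_+v\rangle=-2\sum v^4<0$, it has one negative eigenvalue and no kernel. ∎

## II. Impurity close to a surface

As in [4], a bound state is proportional to $h_\Omega$. Hence $|C(0)|^2=1/\Lambda_\Omega'$, and (1) reduces to

$$\chi=\chi_\Omega(E):=\Lambda_\Omega\,(\Lambda_\Omega')^{\alpha/2}. \tag{9}$$

*Proof of Theorem 1(ii).* Separating the direction parallel to the edge gives

$$G_\Omega(0)=\frac12\int\left[\frac1{\sqrt{(E-\lambda)^2-4}}+\frac1{\sqrt{(E+\lambda)^2-4}}\right]d\nu(\lambda).$$

Here $\nu$ is the spectral measure of the transverse chain at the impurity. It is even and supported in $[-2,2]$.

The real part of the bracket vanishes for imaginary $E$. Its boundary values on $E>0$ are nonnegative, because $E\pm\lambda>-2$ there. The bracket decays at infinity and has only inverse square-root singularities. By the Phragmén–Lindelöf principle, its real part is positive in the open first quadrant.

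In that quadrant we also have $\operatorname{Im}G_\Omega(0)<0$. Therefore $\Lambda_\Omega^2$, as a function of $E^2$, maps the upper half-plane into itself. It is analytic off $[0,16]$, so its Nevanlinna representation is

$$\Lambda_\Omega^2=E^2-c-\int_{[0,16]}\frac{d\tau(t)}{E^2-t},\qquad \tau\ge0,$$

where $c$ is twice the number of neighbors of the impurity.

Put $p=1+2/\alpha\in(1,2]$. The series of $1-(1-s)^{p/2}$ has nonnegative coefficients. Hence $\Lambda_\Omega^p=E^p-\sum_{k\ge1}b_kE^{p-2k}$ with $b_k\ge0$. Since $p\chi_\Omega^{2/\alpha}=(\Lambda_\Omega^p)'$, the derivative $\chi_\Omega'$ has the sign of

$$p(p-1)-\sum_{k\ge1}b_k(2k-p)(2k-p+1)E^{-2k}. \tag{10}$$

Now $\chi_\Omega\to\infty$ as $E\to\infty$, and also as $E\downarrow4$. On $\mathbb Z^2$ the latter follows from (A1). In a half-plane the density of $\nu$ behaves like $\sqrt{2-\lambda}$ near $\lambda=2$, so $G_\Omega(0)$ stays finite while its derivative diverges.

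Thus (10) is not constant, and is therefore strictly increasing. So $\chi_\Omega$ decreases strictly to a single minimum and then increases strictly. This gives the count. ∎

*Proof of Theorem 1(i).* By Appendix I, both $\Lambda\Lambda'$ and $\Lambda'$ are larger at $E=4.5$ than at $E=5$. By part (ii), the bulk minimum of (9) lies at some $E>4.5$. We compare the two lattices at that energy.

Apply Lemma 1(b) to $D=h-h_\Omega$. Here $d>0$, because $\Omega\ne\mathbb Z^2$. With $c=\psi'/\psi$, equation (3) gives

$$\Lambda_\Omega=\Lambda+4d,\qquad \Lambda_\Omega'=\Lambda'-\langle h+h_\Omega,D\rangle_\circ\le\Lambda'-4dc-\langle h_\Omega,D\rangle_\circ .$$

By (5) and inequality (A2) of Appendix I,

$$c(\Lambda+1/\psi)-\Lambda'=\psi^{-2}\left[\psi'(E\psi-7)-\psi^2\right]>0.$$

If some $e$ is missing from $\Omega$, then $4d\ge1/\psi$, and

$$\Lambda_\Omega\Lambda'_\Omega\le\Lambda\Lambda'-4d\,[c(\Lambda+4d)-\Lambda']<\Lambda\Lambda'.$$

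If none is missing, then $h_\Omega(e)\ge1/E$, so $c$ can be replaced by $c+1/E$ in the last display. The conclusion is the same, because $\Lambda/E>0.7>c/\psi$. Multiplying by $(\Lambda'_\Omega)^{\alpha/2-1}\le(\Lambda')^{\alpha/2-1}$ completes the proof. ∎

## III. Solitons of the infinite lattice

**Upper bound.** Take $E=5.1$, $U(0)=2$, and $U=2\omega g_5$ elsewhere, with $\omega=0.2825$. This is a barrier. Indeed $U^2<0.1$ for $|x|\ge2$ by (A3), and the condition at $e$ is $(\psi(5)+0.1)\omega-1\ge4\omega^3$, which holds.

For $v(2,5.1)$, inequalities (6) and (7) give $1/w+4w^2\le3.902$. This forces $w>0.275$, so $F(2,5.1)>0$, and there is a soliton with $a<2$. Since $aU/2$ is a barrier for it, this soliton has $0.275<w\le\omega$.

It also satisfies $(5-A)v\le0$ for $|x|\ge2$, so $v\le yg_5$ off the origin. Therefore

$$P_b\le(5.1-4w)(1+5.64w^2)\le3.97\,(1+5.64\,\omega^2)<5.757 .$$

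Since $5.757<11\pi/6<5.76$, the next lemma completes the proof of Theorem 2(i).

**Lemma 3.** *A soliton $u$ on $\mathbb Z^2$ with $P\le11\pi/6$ has constant sign. Take it positive, with its maximum at the origin, and put $\mu=u(0)^2$ and $w=(E-\mu)/4$. Then*

$$4.5<E\le6,\qquad 0.24\le w\le0.4,\qquad P>5.64. \tag{11}$$

*Proof.* Appendix II shows that $u$ has constant sign and that $\varepsilon=E-4$ satisfies

$$\varepsilon<\mu,\qquad 1-\tfrac23(\mu-\varepsilon)\le\tfrac{121}{144}\,(1-\varepsilon/\mu)^2. \tag{12}$$

Let $U$ be the average of $u$ over quarter turns. By convexity, $(E-A)U\ge U^3$ and $\|U\|^2\le P$. The equation at the origin gives $U(e)/U(0)=w$. Hence (7) holds with $P$ in place of $\|U\|^2$.

*Step 1: $E>4.5$.* For $w\le0.43$, the function $1/w+(E-4w)w^2-\psi(E)$ decreases in both $w$ and $E\in(4,4.5]$. It is positive at $(E,w)=(4.4,0.43)$ and at $(4.5,0.39)$. By (7), we have $w>0.43$ if $E\le4.4$, and $w>0.39$ if $E\le4.5$.

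We divide $(4,4.5]$ into the intervals $(E_-,E_+]$ of the table below. In each row (12) fails at $(\varepsilon,\mu)=(E_--4,\mu_1)$. It then fails for larger $\varepsilon$ and smaller $\mu$. So on that interval $\mu>\mu_1$, $w>w_1$ and $\psi'\ge\kappa$.

| $E_-$ | $E_+$ | $\kappa$ | $\mu_1$ | $w_1$ | $P$ exceeds |
|---|---|---|---|---|---|
| 4 | 4.025 | 7.047 | 0.239 | 0.43 | 6.19 |
| 4.025 | 4.07 | 4.013 | 0.41 | 0.43 | 5.78 |
| 4.07 | 4.13 | 2.969 | 0.59 | 0.43 | 5.89 |
| 4.13 | 4.2 | 2.454 | 0.76 | 0.43 | 6.05 |
| 4.2 | 4.3 | 2.082 | 0.9 | 0.43 | 6.00 |
| 4.3 | 4.4 | 1.871 | 1 | 0.43 | 6.09 |
| 4.4 | 4.5 | 1.732 | 1 | 0.39 | 5.83 |

To obtain the last column, lower $\mu$ and $w$ in $P\ge\mu(1+4\kappa w^2)$ until $\mu+4w=E_-$, keeping $\mu\ge\mu_1$ and $w\ge w_1$. For $w\ge1/4$, the cubic $(E_--4w)(1+4\kappa w^2)$ first increases and then decreases. Its minimum is therefore at $w=w_1$ or at $\mu=\mu_1$, and the table gives the smaller value, rounded down.

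Every entry exceeds $5.76$. So $E>4.5$, and (12) then gives $\mu>1$.

*Step 2: $E\le6$.* From $\mu(1+4w^2)<5.76$ we get $4\mu w^2<4.76$ and $w<1.1$. On $[0,1.1]$ we have $(6-4w)(1+4w^2)>5.76$. Hence $E\le6$.

By (6) and (7),

$$P\ge\Phi(\mu,w):=\mu\left[1+4w^2\ell(\mu+4w)\right],\qquad \mu(1.41-w^2)\ge\frac1w+3.289-5.64w. \tag{13}$$

We may replace $\mu$ in $\Phi$ by any positive lower bound. Indeed $\ell(6)=1.043$, so at and below the actual value of $\mu$,

$$\partial_\mu\Phi\ge1-4\mu w^2\,(0.366-1.043/5.76)>0 .$$

*Step 3: $w\ge0.24$.* The function $1/w+15.51w+8.11w^2-15w^3-8.1461$ is convex on $(0,0.24]$. At $0.24$ it is positive and has negative slope, so it is positive throughout. By (13), $w\le0.24$ would imply $\mu\ge8.11-15w$, and so

$$P\ge(8.11-15w)(1+1.082w^2+16.1w^3).$$

The derivative of the right side is at most $-15+w(8.11-15w)(2.164+48.3w)<0$. Its value at $0.24$ exceeds $5.79$, a contradiction.

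*Step 4: $w\ge0.37$.* For $w\le0.875$ we use $\mu\ge4.5-4w$, which gives

$$P\ge(4.5-4w)(1+6.368w^2).$$

At $w=0.37$, $0.4$ and $0.875$, this cubic exceeds $5.65$, $5.85$ and $5.87$, respectively. As in Step 1, its minimum on a subinterval is at an endpoint. For $0.875\le w<1.1$ we have $P\ge\Phi(1,w)\ge\Phi(1,0.875)>5.87$. Thus $w\le0.4$, and $P>5.65$ if $w\ge0.37$.

*Step 5: $0.24\le w\le0.37$.* The function $1/w+8.8125w+6.804w^2-10.25w^3-6.30464$ is convex here. At $w=0.3155$ it exceeds $0.0006$, and its slope has modulus below $0.002$. It is therefore positive, and (13) gives $\mu\ge6.804-10.25w$.

Put $t=w-0.25$. With coefficients rounded to four decimals,

$$\Phi(6.804-10.25w,\,w)=5.6418-0.0057t+t^2\,(8.8761-62.2291t-93.7875t^2).$$

The bracket exceeds $0.05$ for $-0.01\le t\le0.12$. Hence $P>5.64$. ∎

## IV. Soliton on the surface

We prove Theorem 2(ii) for $L=1$. Rotate so that $e_1=(1,0)\notin\Omega$. We build a barrier from the lattice with the single vacancy $e_1$, at $E=5$. For that lattice,

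$$h_{\rm vac}(x)=\frac{h(x)-h(e)\,h(x-e_1)}{1-h(e)^2}\le h(x),\qquad \Lambda_{\rm vac}=\frac{\Lambda}{1-h(e)^2}.$$

Put $W(0)=1$ and $W=1.095\,h_{\rm vac}$ elsewhere. Equation (3) and Appendix I give

$$W(0,\pm1)=0.27388,\qquad W(-1,0)=0.28902,\qquad \|W\|_\circ^2=0.31602,$$

and $W<0.138$ for $|x|\ge2$.

We check that $(5.1-A)W\ge5.1W^3$ away from $0$ and $e_1$. For $|x|\ge2$ this follows from $5.1W^2<0.098$. At the three remaining sites $e$ it reads $0.095+0.1W\ge5.1W^3$, which holds strictly.

Thus $aW$ is a barrier at $E=5.1$ whenever $a^2\le5.1$. Because the inequalities have slack, the pair $(\sqrt{5.1},5.1)$ is interior.

For $E>5.1$, raise the central value of $\sqrt{5.1}\,W$ to $\sqrt E$. At each of the three sites $e$, the gain $(E-5.1)\sqrt{5.1}\,W(e)$ exceeds the loss $\sqrt E-\sqrt{5.1}$. So Lemma 2 applies with $E_1=5.1$, $\bar a=\sqrt E$ and $\sigma_0=0.84$.

At $E=5.1$ the soliton satisfies $f:=v/a\le W$ and $a^2=5.1-\sigma$. Moreover,

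$$\|W\|_\circ^2-\|f\|_\circ^2\ge\sum_eW(e)\,[W(e)-f(e)]\ge0.2738\,(0.8367-\sigma).$$

Hence

$$P\le(5.1-\sigma)(1.0871+0.2738\,\sigma)<5.632,$$

where the last bound holds for every real $\sigma$. Lemma 2 now gives stable solitons with $P<5.632<P_b-0.005$ and $a^2>4.2>P/2$. ∎

## V. Soliton below the surface

Now let $L\ge2$. The effect of the surface can be arbitrarily small, so fixed numerical bounds are not enough. Instead we deform a bulk soliton into a soliton of $\Omega$ with less power.

Choose a bulk soliton $u$ with power below $P_b+0.04\cdot10^{-2L}$, so that Lemma 3 applies. Let $U$ be its symmetric average, with parameters $E,a,y,\mu,w$ as in Lemma 1. By (11), $\mu\ge2.9$, $y>0.4$ and $w>1/E$. Put

$$q=w\,\ell(E),\qquad Q=q+1/E .$$

**Two inequalities.** We claim that

$$\mu wq\ge0.183,\qquad (3\mu-E-1/q)\,Q\ge2.04. \tag{14}$$

The first follows from $\mu wq\ge(E-1.6)\,\ell(E)\,(0.24)^2>0.26$.

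For the second, put $c=\mu q$ and $m=4wq$, so that $c+m=qE<2.87$. On the rectangle (11),

$$c-0.7m=\ell(E)\,w\,(E-6.8w)\ge0.24\,\ell(E)\,(E-1.632)>1.09 .$$

Also

$$(3\mu-E-1/q)\,Q-2=\frac{2c^2+cm-m^2-c-4m-1}{c+m}.$$

The numerator increases with $c$ for $c\ge1$. At $c=1.09+0.7m$ it equals $0.2862-0.558m+0.68m^2$, which exceeds $0.17$. This proves (14).

**The deformation.** For $\tilde E=E+\eta$ with $\eta>0$, define

$$\Delta=\int_E^{\tilde E}\max(\ell(t),1)\,dt<\psi(\tilde E)-\psi(E),\qquad r=1+w\Delta,\qquad \tilde a=ra .$$

Off the origin write $U=yg_E+R$, where $R\ge0$ and $R(e)=0$. Set $\tilde U=yg_{\tilde E}+R$ there, and $\tilde U(0)=\tilde a$. Then $0<\tilde U\le U$ off the origin. For $|x|\ge2$,

$$(\tilde E-A)\tilde U=(\tilde E-A)R\ge(E-A)U\ge\tilde U^3 .$$

At $e$,

$$(\tilde E-A)\tilde U-(E-A)U=y\,[\psi(\tilde E)-\psi(E)-\Delta]>0 .$$

So $\tilde U$ is a barrier. It remains one if its central value is raised to $a+y[\psi(\tilde E)-\psi(E)]$. Hence $(\tilde a,\tilde E)$ is an interior admissible pair.

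Let $v=v(\tilde a,\tilde E)$ be the solution on $\Omega$ from Section I. Put $D=\tilde U-v\ge0$ and $d=\frac14\sum_eD(e)\le y$. Off the origin, $(\tilde E-A)D\ge0$. Since $4y=a(E-\mu)$,

$$\tilde a\,F(\tilde a,\tilde E)=a\left[\mu(r^3-1)-E(r-1)-r\eta\right]-4d. \tag{15}$$

At the nearest missing site, $D=\tilde U\ge y\tilde E^{1-L}$. Each step from that site toward a site $e$ reduces $D$ by at most a factor $\tilde E$. Therefore

$$4d\ge0.4\cdot10^{2-2L}\qquad\text{whenever }\tilde E\le10. \tag{16}$$

By (15) and (16), $F<0$ for small $\eta$. For $\eta\ge4$ we have $\tilde a^2\ge2.9\,(1+0.24\eta)^2>\tilde E$, so $F>0$. Thus $F$ has a last zero along the deformation, at an energy $E_1<10$. From now on $\tilde E=E_1$, so that $v$ is a soliton.

**Power lost outside the center.** We have $\|v\|_\circ^2=\|\tilde U\|_\circ^2-\langle\tilde U,D\rangle_\circ-\langle v,D\rangle_\circ$. We bound the three terms.

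- Since $R\ge0$ and $d\le y$, equation (5) gives $\|U\|_\circ^2-\|\tilde U\|_\circ^2\ge4yd\,[\psi'(E)-\psi'(\tilde E)]$.
- Lemma 1(b) gives $\langle\tilde U,D\rangle_\circ\ge4yd\,\psi'(\tilde E)$.
- All four sites $e$ lie in $\Omega$, so $v(e)\ge\tilde a/\tilde E$. Since $w\Delta\ge\eta/E$, this is at least $a/E$. Hence $\langle v,D\rangle_\circ\ge4da/E$.

Together these give

$$\|v\|^2\le\|U\|^2+\mu(r^2-1)-4daQ. \tag{17}$$

**Power gained at the center.** We have $\Delta\ge\eta$ and $\Delta\ge\ell(E)\eta-0.183\eta^2$. Hence $\ell(E)\eta\le\Delta+0.183\Delta^2$. By the first inequality in (14),

$$\frac{\eta}{r-1}\le\frac1q+\mu(r-1).$$

Inserting this into (15), with $F=0$, we get

$$\frac{4d}{a(r-1)}\ge r\left(2\mu-\frac1q\right)-(E-\mu)\ge r\left(3\mu-E-\frac1q\right).$$

The second inequality in (14) now gives $4daQ\ge1.02\,\mu(r^2-1)$. The loss therefore exceeds the gain. Using (16), (17) and $aQ>0.7$,

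$$\|v\|^2\le\|u\|^2-\frac{4daQ}{51}<\|u\|^2-0.54\cdot10^{-2L}<P_b-\tfrac12\,10^{-2L}.$$

Finally, apply Lemma 2 along the deformation, for energies at least $E_1$, with $\sigma_0=4w$. It gives stable solitons obeying the same power bound. Their central power is at least $E-4w=\mu\ge2.9>P/2$. This completes the proof of Theorem 2. ∎

## VI. Conclusion

A surface lowers the threshold for localization on the square lattice, both for a single impurity with $\alpha\ge2$ and for the completely nonlinear Kerr lattice. The second statement proves the effect proposed in [4] and observed numerically in [8]. It needs neither a straight edge nor a corner. A single vacancy, however distant, permits stable solitons at powers for which the perfect lattice has no real soliton at all.

The gap $\frac12 10^{-2L}$ has not been optimized. The definition of $P_b$ does not include states that carry a current, such as vortices. We have not proved that the threshold is monotone in the depth, that a corner lies below an edge, or that the count in Theorem 1(ii) extends to corners.

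## APPENDIX I

Let $\mathbf K$ and $\mathbf E$ be the complete elliptic integrals of modulus $4/E$. The bulk Green function $G=G(0)$ satisfies

$$G=\frac{2\mathbf K}{\pi E},\qquad -G'=\frac{2\mathbf E}{\pi(E^2-16)},\qquad E(E^2-16)G''+(3E^2-16)G'+EG=0. \tag{A1}$$

Start the arithmetic-geometric mean [14] from $a_0=E$ and $b_0=\sqrt{E^2-16}$, and put $c_k=(a_{k-1}-b_{k-1})/2$. Then

$$\Lambda=\lim a_k,\qquad \frac{\Lambda'}{\Lambda}=\frac{E^2-8-\sum_{k\ge1}2^{k-1}c_k^2}{E(E^2-16)},\qquad \psi=\frac4{E-\Lambda},\qquad \psi'=\frac{4(\Lambda'-1)}{(E-\Lambda)^2}.$$

Four steps suffice for the digits below.

| $E$ | $\Lambda$ | $\Lambda'$ | $\psi$ | $\psi'$ |
|---|---|---|---|---|
| 4.025 | 1.76112 | 10.0303 | 1.7669 | 7.0478 |
| 4.07 | 2.06663 | 5.0267 | 1.9966 | 4.0132 |
| 4.13 | 2.31252 | 3.4525 | 2.2008 | 2.9698 |
| 4.2 | 2.52536 | 2.7206 | 2.3886 | 2.4541 |
| 4.3 | 2.76940 | 2.2197 | 2.6134 | 2.0825 |
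| 4.4 | 2.97663 | 1.9479 | 2.8102 | 1.8714 |
| 4.5 | 3.16220 | 1.7751 | 2.9900 | 1.7324 |
| 5 | 3.936236 | 1.398845 | 3.760231 | 1.409850 |

The differential equation in (A1) gives $\psi''(5)=-0.36538$. Concavity of $\psi$ and convexity of $\psi'$ then yield (6).

Section II uses the inequality

$$\psi'(E\psi-7)-\psi^2=(\psi'-1)(E\psi-7)+\beta\psi-7>0\qquad(E\ge4.5). \tag{A2}$$

By (4) and the table, $5\le E\beta<6.8$. Hence $\beta\psi>3.76$ and $E\psi-7>E^2-13.8$. For $E\ge5$ put $t=E^{-2}$. Then the first product is at least $(5+57t)(1-13.8t)>3.26$. For $4.5\le E\le5$ it is at least $(\ell(E)-1)(E^2-13.8)>3.8$. This proves (A2).

The off-diagonal formulas in Appendix I of [4] read

$$h(1,1)=\frac{E^2}8-1-\frac{E(E^2-16)\Lambda'}{8\Lambda},\qquad h(2,0)=Eh(e)-1-2h(1,1).$$

At $E=5$ we obtain

$$h(e)=0.265941,\qquad h'(e)=-0.099711,\qquad h(1,1)=0.126008,\qquad h(2,0)=0.077689. \tag{A3}$$

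By the maximum principle, $h(x)\le h(1,1)$ for all $|x|\ge2$.

## APPENDIX II

We prove the two facts quoted at the start of the proof of Lemma 3. The estimates are discrete relatives of the one-dimensional inequalities of Sz.-Nagy [15], with the accumulated power used as a coordinate.

Let $u\ge0$ be a nonzero $\ell^2$ function with $(E-A)u\le u^3$, and put $N=\|u\|^2$. For the $j$th row $f=u(j,\cdot)$, write

$$N_j=\rho_j^2=\sum_i f_i^2,\qquad T_j=\sum_i(f_{i+1}-f_i)^2,\qquad X_j=\frac1{N_j}\sum_i f_i^4 .$$

Multiply the inequality for $u$ by $f$, sum over the row, and apply Cauchy–Schwarz. This gives

$$2\rho_j-\rho_{j+1}-\rho_{j-1}\le\xi_j\rho_j,\qquad \xi_j=X_j-\varepsilon-T_j/N_j, \tag{B1}$$

where we set $\xi_j=0$ for a zero row. We first show that some nonzero row satisfies

$$\xi_j\left(\frac{B}{N_j^2}+\frac23\right)\ge1,\qquad B=\frac{3N^2}{\pi^2}. \tag{B2}$$

Divide $[0,N]$ into consecutive intervals of lengths $(\rho_j^2+\rho_{j+1}^2)/2$. Let $Y$ be linear on each interval, with end values $\rho_j^3$ and $\rho_{j+1}^3$. Then $Y$ vanishes at $0$ and $N$. By (B1),

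$$S_k:=\sum_j(\rho_{j+1}-\rho_j)(\rho_{j+1}^k-\rho_j^k)\le\sum_j\xi_j\rho_j^{k+1}.$$

Since $s^2+st+t^2\le\frac32(s^2+t^2)$, we have $\int Y'^2\le3S_3$. Wirtinger's inequality then gives $\int Y^2\le BS_3$.

For $s,t\ge0$,

$$\frac{s^8+t^8}2-\frac{(s^2+t^2)(s^6+s^3t^3+t^6)}6\le\frac23\,(s-t)(s^7-t^7).$$

Indeed, with $s=1/t=\exp x$ this is $2\cosh8x-4\cosh6x+\cosh4x+\cosh2x\ge0$, and all Taylor coefficients of that function are nonnegative. Summing over the intervals,

$$\sum_j\rho_j^8\le BS_3+\tfrac23S_7\le\sum_j\rho_j^8\,\xi_j\left(\frac B{N_j^2}+\frac23\right).$$

This proves (B2). From now on $j$ denotes such a row.

**No change of sign.** We show that $N>2.88$. Put $\lambda=\sqrt{4+N_j^2}$. The diagonal Green function of the infinite chain at energy $\lambda$ equals $1/N_j$. Cauchy–Schwarz therefore gives

$$N_j\max f_i^2\le(\lambda-2)N_j+T_j .$$

It follows that $\xi_j\le\xi:=\lambda-2$.

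Suppose $N\le2.88$. Since $\xi/N_j^2=1/(\xi+4)$, inequality (B2) implies $2.522/(\xi+4)+2\xi/3\ge1$. This fails for $0\le\xi\le0.625$, so $1.7<N_j\le2.88$. On that interval, convexity gives $\xi\le0.75N_j-0.65$. By (B1) and the inequality of the means,

$$N\ge N_j+\tfrac12N_j(2-\xi)^2\ge N_j+\tfrac43(2-\xi)-\frac8{9N_j}>3,$$

a contradiction.

The positive and negative parts of a real soliton each satisfy $(E-A)u_\pm\le u_\pm^3$. A soliton that changes sign therefore has $P>5.76$. A nonnegative soliton is strictly positive by (2).

**Proof of (12).** Let $u$ be a positive soliton with $\mu=\max u^2$. Put $M_i=\sum_{k\le i}f_k^2-N_j/2$. Summation by parts gives $\sum f_i^4=\sum M_i(f_i^2-f_{i+1}^2)$. Hence

$$\Big(\sum f_i^4\Big)^2\le2T_j\sum f_i^2\,(M_i^2+M_{i-1}^2)=\frac{T_j}3\Big(N_j^3+2\sum f_i^6\Big).$$

The equality comes from $f_i^2(M_i^2+M_{i-1}^2)=\frac23(M_i^3-M_{i-1}^3)+\frac13f_i^6$.

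Put $s=X_j/(N_j^2+2\mu X_j)$ and $\theta=1-\varepsilon/\mu$. Since $\sum f_i^6\le\mu X_jN_j$, we obtain $T_j/N_j\ge3sX_j$. Since $X_j\le\mu$, this gives $\xi_j\le X_j(\theta-3s)$. By (B2), $\theta>3s>0$, so $\varepsilon<\mu$.

Now multiply (B2) by $1-2\mu s$ and use $X_j/N_j^2=s/(1-2\mu s)$. The result is

$$(\theta-3s)\left(Bs+\tfrac23\mu\right)\ge1-2\mu s .$$

Rearranging,

$$1-\tfrac23\theta\mu\le Bs(\theta-3s)\le\frac{B\theta^2}{12}=\frac{P^2\theta^2}{4\pi^2}.$$

For $P\le11\pi/6$ this gives (12). ∎

## References

1. S. Flach, K. Kladko and R. S. MacKay, Phys. Rev. Lett. **78**, 1207 (1997).
2. M. I. Weinstein, Nonlinearity **12**, 673 (1999).
3. M. I. Molina, R. A. Vicencio and Yu. S. Kivshar, Opt. Lett. **31**, 1693 (2006).
4. M. I. Molina, *Nonlinear surface impurity in a semi-infinite 2D square lattice*, arXiv:nlin/0604060; Phys. Rev. B **74**, 045412 (2006).
5. K. G. Makris, J. Hudock, D. N. Christodoulides, G. I. Stegeman, O. Manela and M. Segev, Opt. Lett. **31**, 2774 (2006).
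6. H. Susanto, P. G. Kevrekidis, B. A. Malomed, R. Carretero-González and D. J. Frantzeskakis, *Discrete surface solitons in two dimensions*, arXiv:nlin/0607063.
7. X. Wang *et al.*, Phys. Rev. Lett. **98**, 123903 (2007); A. Szameit *et al.*, Phys. Rev. Lett. **98**, 173903 (2007).
8. R. A. Vicencio, S. Flach, M. I. Molina and Yu. S. Kivshar, *Discrete surface solitons in two-dimensional anisotropic photonic lattices*, arXiv:nlin/0610049.
9. P. G. Kevrekidis and S. Yang, *Fundamental site-centered DNLS states in two- and three-dimensional lattices: a comparative study*, arXiv:2612.18816.
10. J. Cuevas, N. I. Karachalios and F. Palmero, *Lower and upper estimates on the excitation threshold for breathers in DNLS lattices*, arXiv:0903.2964.
11. W. Borrelli, N. Cangiotti, S. Dovetta and L. Tentarelli, *Normalized nonlinear Schrödinger ground states on defected grids with unbounded defects*, arXiv:2610.09908.
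12. D. H. Sattinger, Indiana Univ. Math. J. **21**, 979 (1972).
13. M. Grillakis, J. Shatah and W. Strauss, J. Funct. Anal. **74**, 160 (1987).
14. *NIST Digital Library of Mathematical Functions*, §19.8(i).
15. B. Sz.-Nagy, Acta Sci. Math. (Szeged) **10**, 64 (1941).
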